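\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\begin{document}

\title[Hodge classes on complete intersections]{The Hodge conjecture for very general complete intersections in toroidal spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

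\begin{abstract}
Let $X$ be a smooth projective toroidal spherical variety, for instance a toric variety, a flag variety, a wonderful variety or a regular compactification of a reductive group. We prove the Hodge conjecture for a very general complete intersection of ample divisors in $X$, with no condition on the dimension or on the degrees. More precisely, either the middle cohomology has no Hodge classes except those restricted from $X$, or the whole cohomology is spanned by algebraic cycles. The first alternative holds as soon as a suitable Newton--Okounkov polytope has an interior lattice point. To treat the second, we describe the polarized toroidal varieties $(X,L)$ of dimension $2m+1$ for which $K_X+mL$ has no sections.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The purpose of this paper is to prove the Hodge conjecture for very general complete intersections of ample divisors in smooth projective toroidal spherical varieties. We work over $\C$, and cohomology and cycles have rational coefficients.

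Let $G$ be a connected reductive group. A normal $G$-variety is \emph{spherical} if it contains an open orbit of a Borel subgroup $B$. It is \emph{toroidal} if, in addition, every $B$-stable prime divisor containing a $G$-orbit is $G$-stable. Toric varieties, flag varieties and wonderful varieties are toroidal, and every spherical homogeneous space has smooth projective toroidal compactifications.

Khovanskii expressed the genus of a generic complete intersection in a torus through the interior lattice points of Newton polytopes \cite{Kh}. Kaveh and Khovanskii extended this to spherical homogeneous spaces, using Newton--Okounkov polytopes \cite{KKh}. Their results concern holomorphic forms, that is, the edge of the Hodge diamond. We show that lattice points in suitable sums and dilates of these polytopes also govern the Hodge classes, which lie at its center.

Let us first recall the case of projective space. A very general complete intersection of even dimension has no nonzero primitive Hodge class in its middle cohomology, unless it is a quadric, an intersection of two quadrics or a cubic surface. In these three cases the cohomology is spanned by algebraic cycles \cite[Exp.~XIX]{SGA7}. One half of the proof works in any ambient variety: the vanishing cohomology of a very general member either has no nonzero Hodge class or consists of Hodge classes. The latter happens when the monodromy group is finite. No general method is known for producing algebraic cycles in that situation, and it is usually avoided by assuming that the degrees are large. For toric varieties see \cite{BG}, which imposes conditions on the degree and on the multiplication of sections. Hyperplane sections of Grassmannians and of (co)adjoint varieties whose cohomology consists of Hodge classes are studied in \cite{BGLLRX, BP}.

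We now state the main results. Let $X$ be a smooth projective toroidal spherical variety and let $L_1,\ldots,L_k$, $k<\dim X$, be ample line bundles. Let $Y$ be a smooth complete intersection of divisors in $|L_1|,\ldots,|L_k|$.

\begin{THM}[Theorem \ref{th-main}]
If $h^{p,q}(Y)=0$ for all $p\neq q$, then $H^*(Y)$ is spanned by algebraic cycles. Otherwise, for very general $Y$, every Hodge class of middle degree is restricted from $X$. In particular the Hodge conjecture holds for very general $Y$.
\end{THM}

By Serre duality and \cite[Section 5.4]{KKh}, for an ample $L$ the number $h^0(K_X+L)$ counts the interior lattice points of the Newton--Okounkov polytope of $L$. So the next result is a lattice point criterion.

\begin{THM}[Corollary \ref{cor-criterion}]
Let $\dim Y=2m$. Suppose that $H^0(X,K_X+n_1L_1+\cdots+n_kL_k)\neq 0$ for some positive integers $n_i$ with sum $m+k-1$. Then for very general $Y$ every Hodge class of middle degree is restricted from $X$.
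\end{THM}

The heart of the paper is the description of the cases where the criterion fails. By the Cayley trick it is enough to consider hypersurfaces.

\begin{THM}[Theorem \ref{th-adjunction}]
Let $\dim X=n=2m+1\geq 5$ and let $L$ be ample with $H^0(X,K_X+mL)=0$. Then one of the following holds.
\begin{itemize}
\item[(I)] $X$ is a fiber bundle whose fiber $F$ is a flag variety of Picard number one and index greater than $m$, and $L|_F=\cO(1)$.
\item[(II)] $X$ is a split projective bundle over a flag variety of Picard number one, and $L$ is tautological.
\item[(III)] $(X,L)$ is obtained by blowing up disjoint smooth subvarieties in $(\p^n,\cO(2))$, in $(Q^n,\cO(2))$, or in a bundle over $\p^1$ with fiber $(\p^{n-1},\cO(2))$.
\end{itemize}
\end{THM}

For toric varieties the hypothesis says that the polytope of $L$ has codegree at least $(n+1)/2$. Smooth polytopes of codegree at least $(n+3)/2$ were classified by Dickenstein and Nill \cite{DN}, and in their range only projective bundles occur.

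In case (I) we construct cycles by passing to the projective duals of the fibers. This uses Brylinski's Radon transform \cite{Bry}, and is the cohomological counterpart of Kuznetsov's homological projective duality \cite{Kuz}. We also use the specialization of decompositions of the diagonal, an idea of Voisin \cite{Voi15} developed in \cite{CTP}. The main input from spherical geometry is a vanishing theorem of Knop \cite{Knop} and Bien--Brion \cite{BB}.

Smoothness, toroidality and ampleness are all used in the proof. We do not settle the problem for other spherical varieties or for linear systems which are only base point free. Section \ref{sec-examples} discusses toric varieties, group embeddings and flag varieties.

\section{Hodge classes and complete intersections in general varieties}
In this section no group acts. We write line bundles additively when convenient, and $Q^n$ is a smooth quadric of dimension $n$. For a bundle $\E$ of rank $k$ on a smooth variety $S$, we let $\p(\E)$ be the bundle of one-dimensional quotients and $\xi$ its tautological line bundle. Then
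\begin{equation}\label{equ-push}
H^0(\p(\E),K_{\p(\E)}+j\xi)=H^0(S,K_S\otimes\det\E\otimes\Sym^{j-k}\E).
\end{equation}

\subsection{Varieties with algebraic cohomology}
\begin{Def}
A smooth projective variety is \emph{Tate} if $h^{p,q}=0$ for all $p\neq q$. It has \emph{algebraic cohomology} if its cohomology is spanned by classes of algebraic cycles.
\end{Def}

The Hodge conjecture holds in dimension at most three, so there the two notions agree. We collect some standard facts.

\begin{Lem}\label{lem-standard}
\begin{itemize}
\item[(a)] In a smooth projective family over an irreducible base, if the general fiber has algebraic cohomology then so does every fiber.
\item[(b)] (The Cayley trick.) Let $S$ have algebraic cohomology. Let $Y\subset S$ be the zero locus of a transverse section of $\E$, and let $\tilde Y\subset\p(\E)$ be the corresponding member of $|\xi|$. Then $Y$ is Tate, respectively has algebraic cohomology, if and only if the same holds for $\tilde Y$.
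\item[(c)] A smooth variety of even dimension has algebraic cohomology if it is a quadric, a complete intersection of two quadrics, or a divisor of relative degree two in a projective bundle over $\p^1$.
\end{itemize}
\end{Lem}
\begin{proof}
Part (a) follows by specializing cycles from the geometric generic fiber. Part (b) follows from the decomposition
\begin{equation}\label{equ-cayley}
H^j(\tilde Y)\cong H^{j-2k+2}(Y)\oplus\bigoplus_{i=0}^{k-2}H^{j-2i}(S),
\end{equation}
which holds for Chow motives \cite{Jiang}.

In (c), an intersection of two quadrics reduces to the last case by (b). In the last case the generic fiber is a smooth quadric of odd dimension over $\C(t)$, which is split by Tsen's theorem. The other fibers are possibly singular quadrics or projective spaces. So the variety is stratified by affine spaces and by products of affine spaces with an open subset of $\A^1$. Such varieties have algebraic cohomology \cite{Tot}.
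\end{proof}

Let $X$ have algebraic cohomology and let $Y\subset X$ be a smooth complete intersection of very ample divisors, of dimension $d\geq1$. The \emph{vanishing cohomology} $V(Y)$ is the orthogonal complement of $H^d(X)$ in $H^d(Y)$.

\begin{Prop}\label{prop-NL}
The space $H^*(Y)$ is spanned by $V(Y)$ and algebraic classes. If $Y$ is very general and not Tate, then $V(Y)$ contains no nonzero Hodge class.
\end{Prop}
\begin{proof}
The first claim follows from the weak and hard Lefschetz theorems. For very general $Y$ the Hodge classes in $V(Y)$ form a subspace stable under monodromy. The monodromy representation on $V(Y)$ is irreducible, already when only the last equation varies \cite[Chapter 3]{Voi03}. So this subspace is $0$ or $V(Y)$, and in the second case $Y$ is Tate.
\end{proof}

\subsection{Adjoint sections and Hodge numbers}
The next result rests on the classical computation of periods near a node.

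\begin{Th}\label{th-period}
Let $X$ be smooth and projective of dimension $n=2m+1\geq 3$, and let $L$ be base point free. Assume that for a general point $x\in X$ some member of $|L|$ has an ordinary double point at $x$. If $H^0(X,K_X+mL)\neq0$, then the smooth members of $|L|$ are not Tate.
\end{Th}
\begin{proof}
Let $\omega$ be a nonzero section of $K_X+mL$. Choose a point $x$ with $\omega(x)\neq0$, a section $s_0$ of $L$ with a node at $x$, and a general section $s_1$. The divisor $Y_t=\{s_0=ts_1\}$ is smooth for small $t>0$. In suitable local coordinates at $x$ we have $s_0/s_1=\sum z_i^2$ and $\omega/s_1^m=u(z)\,dz$, with $u(0)\neq 0$.

Let $\gamma_t\subset Y_t$ be the real sphere of radius $\sqrt t$, and let $\tau_t\subset X\setminus Y_t$ be the tube over it. Put
$$I_j(t)=\int_{\tau_t}\frac{u(z)\,dz}{(\sum z_i^2-t)^j}.$$
By the residue formula, $I_1(t)$ is $t^{m-1/2}$ times a convergent power series with nonzero constant term. Since the exponent is not an integer, $I_m=I_1^{(m-1)}/(m-1)!$ is nonzero for small $t>0$.

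Thus the residue of $\omega/(s_0-ts_1)^m$ has a nonzero period over $\gamma_t$. The residue of a rational $n$-form with a pole of order $m$ along a smooth divisor lies in $F^{n-m}H^{n-1}$ \cite{Gri}. Hence $F^{m+1}H^{2m}(Y_t)\neq0$.
\end{proof}

\begin{Cor}\label{cor-period}
Let $X$ be smooth and projective of dimension $2m+1\geq 3$, let $L$ be very ample and let $Y\in|L|$ be smooth. If $Y$ is Tate and $V(Y)\neq0$, then $H^0(X,K_X+mL)=0$.
\end{Cor}
\begin{proof}
The space $V(Y)$ is spanned by the vanishing cycles of a Lefschetz pencil, so the dual variety of $X$ is a hypersurface. Hence a general tangent hyperplane cuts out a divisor with a node, and its point of contact is a general point of $X$. Apply Theorem \ref{th-period}.
\end{proof}

\section{Flag varieties of large index}\label{sec-flag}
Let $F$ be a flag variety of Picard number one and dimension $f$. Write $-K_F=\cO(\iota)$ and put
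$$\delta(F)=2\iota-f.$$
One has $\iota=f+1$ for $\p^f$, $\iota=f$ for $Q^f$, and $\iota<f$ otherwise.

\subsection{Hyperplane sections}
Apart from the projective spaces, the varieties with $\delta(F)>0$ are the following; this is read off from the standard values of $f$ and $\iota$. Here $\mathbb S_f$ is the spinor variety of dimension $f$. The last column gives, up to isogeny, a subgroup of $\operatorname{Aut}(F)$ which preserves a general hyperplane \cite{SK, PV}.

\begin{center}
\begin{tabular}{l|l|l}
$F$ & $\delta(F)$ & subgroup\\ \hline
$Q^f$, $f\geq3$ & $f$ & $\mathrm{SO}_{f+1}$\\
$\Gr(2,l)$, $l\geq5$ & $4$ & $\mathrm{Sp}_{2\lfloor l/2\rfloor}$\\
$\Gr(3,6)$, $\Gr(3,7)$, $\Gr(3,8)$ & $3,\,2,\,1$ & $\mathrm{SL}_3\times\mathrm{SL}_3$, $G_2$, $\mathrm{SL}_3$\\
$\mathrm{IG}(2,2l)$, $l\geq3$ & $3$ & a maximal torus\\
$\mathrm{LG}(3,6)$ & $2$ & $\mathrm{SL}_3$\\
$\mathbb S_{10}$, $\mathbb S_{15}$, $\mathbb S_{21}$ & $6,\,5,\,3$ & $\mathrm{Spin}_7$, $\mathrm{SL}_6$, $G_2\times G_2$\\
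$F_4/P_4$ & $7$ & a maximal torus\\
$E_6/P_1$ & $8$ & $F_4$\\
$E_7/P_7$ & $9$ & $E_6$\\
adjoint varieties not of type $A$ or $C$ & $1$ & a maximal torus
\end{tabular}
\end{center}

For the rest of this section $F$ is in the table, and $F^\vee$ is its dual variety.

\begin{Lem}\label{lem-sections}
A general hyperplane section of $F$ has algebraic cohomology. A general tangent hyperplane section has a resolution of singularities with algebraic cohomology.
\end{Lem}
\begin{proof}
Consider a maximal torus of the subgroup in the table. Except for $\Gr(3,8)$, no root of $\operatorname{Aut}(F)$ is trivial on it, so it has finitely many fixed points on $F$. For $\Gr(3,8)$ it acts on $\C^8=\mathfrak{sl}_3$ by the adjoint representation, and its fixed locus consists of points and lines. By the Bia{\l}ynicki-Birula decomposition, a general hyperplane section is paved by affine spaces. So it has algebraic cohomology, and its diagonal is rationally equivalent to a sum of products of cycles.

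Let $F_0$ be a general tangent section. By biduality and generic smoothness its singular scheme is a reduced linear space, along which $F_0$ has a nondegenerate quadratic singularity. Blowing up this linear space gives a resolution $\hat F_0$. The exceptional divisor $E$ is a smooth quadric bundle over a projective space. It has algebraic cohomology, being dominated by a bundle of complete flag varieties whose cohomology is generated by divisors.

Specialize the decomposition of the diagonal to $F_0$, restrict it to the smooth locus and take closures in $\hat F_0\times\hat F_0$. We obtain
$$[\Delta_{\hat F_0}]=\sum a_i\times b_i+\Gamma_1+\Gamma_2,$$
with $\Gamma_1$ supported on $E\times\hat F_0$ and $\Gamma_2$ on $\hat F_0\times E$. The actions of $\Gamma_1$ and $\Gamma_2$ factor through $H^*(E)$. So every term sends every cohomology class to an algebraic class.
\end{proof}

\subsection{Hyperplane sections in families}\label{subsec-families}
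Let $\check\p$ be the space of hyperplanes and $q:\mathcal H\to\check\p$ the universal hyperplane section of $F$. We use the decomposition theorem \cite{BBD}, its Hodge theoretic form \cite{Sai}, and the following consequence of the theory of the Radon transform \cite{Bry}.

The restriction map from the constant complex $R\Gamma(F,\Q)$ to $Rq_*\Q$ is surjective on all perverse cohomology sheaves except the middle one. There its cokernel is a simple perverse sheaf $\cP_F$. If the local system $\mathbb V$ of vanishing cohomology is nonzero, then $\cP_F$ is its intermediate extension. Otherwise the support of $\cP_F$ is $F^\vee$.

Now let $\pi:X\to S$ be a fiber bundle of smooth projective varieties with fiber $F$ and $\dim S<f$. Let $L$ be a line bundle with $L|_F=\cO(1)$ such that $\E=\pi_*L$ is globally generated. Let $Y\in|L|$ be general.

The section of $\E$ defining $Y$ vanishes nowhere. So locally on $S$ the map $Y\to S$ is the pull-back of $q$ by a map $s$ to $\check\p$. By Bertini's theorem $s$ is transverse to any fixed $\operatorname{Aut}(F)$-invariant Whitney stratification. Therefore $R\pi_*\Q_X\to R\pi_*\Q_Y$ is again surjective on perverse cohomology except in the middle degree. There the cokernel $\cP$ is the intersection complex of a local system $\mathbb W$ on a dense open subset of
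$$\Sigma=\begin{cases}S&\text{if }\mathbb V\neq0,\\ s^{-1}(F^\vee)&\text{if }\mathbb V=0.\end{cases}$$
The Hodge structure $H^*(S,\cP)$ is a direct summand of $H^*(Y)$.

\begin{Prop}\label{prop-duality}
The local system $\mathbb W$ has finite monodromy and consists of Hodge classes. Let $\psi:\Sigma'\to\Sigma$ be generically finite, with $\Sigma'$ smooth, projective and possibly disconnected. Assume that $\mathbb W$ is generically a quotient of $\psi_*\Q$. Then there is an algebraic correspondence $\Gamma$ such that
$$H^*(Y)=H^*(X)|_Y+\Gamma_*H^*(\Sigma').$$
In particular, if the Hodge conjecture holds for $X$ and $\Sigma'$, it holds for $Y$.
\end{Prop}
\begin{proof}
Let $t$ be a general point of a component of $\Sigma$, and put $e=\dim Y-\dim\Sigma$. Taking sections of $R\pi_*\Q_Y$ with support in $\Sigma$ gives a surjection $H_e(Y_t)\to\mathbb W_t$ compatible with monodromy.

Near $t$ the complex $R\pi_*\Q_Y$ is a sum of shifted variations of Hodge structure on $S$ and on $\Sigma$. So the homology of $Y_t$ is pure, and is a quotient of the homology of a resolution. By Lemma \ref{lem-sections} it is spanned by algebraic cycles. Spreading out these cycles gives the first claim.

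A generic surjection $\psi_*\Q\to\mathbb W$ is given by a section of $\psi^*\mathbb W$ over a dense open set. Represent this section by a cycle on the geometric generic fibers, average over the Galois groups, and take the closure. We get a cycle $\Gamma$ on $\Sigma'\times_SY$. It defines a morphism $R\psi_*\Q[-e]\to R\pi_*\Q_Y$ inducing $\Gamma_*$ on cohomology \cite{CH}. The induced map to $\cP$ on middle perverse cohomology is generically surjective, hence surjective. Thus
$$R\pi_*\Q_X\oplus R\psi_*\Q[-e]\longrightarrow R\pi_*\Q_Y$$
is surjective on all perverse cohomology sheaves. These sheaves are semisimple and the perverse Leray spectral sequences degenerate, so the map is surjective on hypercohomology. The last claim holds because Hodge classes lift along surjections of polarizable Hodge structures.
\end{proof}

\section{Adjunction on toroidal varieties}
From now on we use the following notation:
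\begin{itemize}
\item[-] $G$ is a connected reductive group, $B$ a Borel subgroup and $T\subset B$ a maximal torus. Passing to a finite cover of $G$, we assume that line bundles are linearized.
\item[-] $X$ is a smooth projective toroidal spherical $G$-variety of dimension $n$.
\item[-] $\partial X$ is the complement of the open orbit. Its components are the \emph{boundary divisors}.
\end{itemize}

\subsection{Preliminaries on toroidal varieties}
We need the following facts. For (S1)--(S3) see \cite{Bri93, Tim}.
\begin{itemize}
\item[(S1)] On a projective spherical variety the cone of curves is spanned by finitely many rational curves, and nef line bundles are globally generated. Orbit closures are normal, and sections of nef bundles extend from them. The set of $T$-fixed points is finite, so a smooth projective spherical variety has algebraic cohomology.
\item[(S2)] The divisor $\partial X$ has simple normal crossings. The orbit closures are the nonempty intersections of boundary divisors, and they are toroidal. Each closed orbit contains one $B$-fixed point, and at this point the weights of $T$ normal to the orbit are linearly independent.
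\item[(S3)] If $L$ is ample and $z$ is a $B$-fixed point, there is a section of $L$ which is nonzero at $z$ and vanishes on every orbit closure not containing $z$.
\item[(S4)] The bundle $T_X(-\log\partial X)$ is globally generated, and $H^1(X,T_X(-\log\partial X)\otimes H)=0$ for every globally generated line bundle $H$. See \cite[Sections 2 and 3]{BB}, and \cite{Knop} for trivial $H$.
\end{itemize}

\begin{Lem}\label{lem-very-ample}
Every ample line bundle $L$ on $X$ is very ample.
\end{Lem}
\begin{proof}
This is known for wonderful varieties \cite{Pez}, and is clear for flag varieties and for split $\p^1$-bundles over them. These cover the closed orbits of $X$ and the orbit closures containing a closed orbit as a divisor.

Let $\Phi$ be the Kodaira map of $L$ and let $z$ be $B$-fixed. By (S2) a $T$-eigenvector in $T_zX$ is tangent to one of the orbit closures just mentioned. So by (S1) the map $d\Phi_z$ is injective. By Borel's fixed point theorem $\Phi$ is unramified. The set of pairs $x\neq x'$ with $\Phi(x)=\Phi(x')$ is therefore closed in $X\times X$. By (S3) it has no $B$-fixed point, so it is empty.
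\end{proof}

\subsection{Extremal contractions}
Let $R$ be an extremal ray of $X$ and $\phi$ its contraction, which exists by (S1) and is $G$-equivariant. Let $X_1,\ldots,X_c$ be the boundary divisors which are negative on $R$. Put $Z=X_1\cap\cdots\cap X_c$, with $Z=X$ if $c=0$, and put $W=\phi(Z)$. Every contracted curve lies in $Z$.

\begin{Prop}\label{prop-contraction}
The variety $W$ is smooth and toroidal, and $Z\to W$ is a fiber bundle whose fiber $F$ is a flag variety of positive dimension.
\end{Prop}
\begin{proof}
The map $Z\to W$ has connected fibers and $W$ is normal. Each boundary divisor $D$ of $Z$ is nonnegative on the contracted curves. So if $H$ is the pull-back of a sufficiently ample bundle on $W$, all the bundles $D+H$ on $Z$ are nef, hence globally generated. Consider
$$0\to T_Z(-\log\partial Z)\otimes H\to T_Z\otimes H\to\bigoplus_D\cO_D(D)\otimes H\to0.$$
By (S4) for $Z$, the bundle $T_Z\otimes H$ is globally generated. So over a small affine open subset of $W$, the tangent bundle of $Z$ is spanned by vector fields.

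For small time the flows of these fields are defined near any given fiber. They map fibers to fibers, because over an affine base the fibers are the maximal connected compact analytic subsets. So they induce isomorphisms between germs of $W$, and the analytic type of $\phi|_Z$ along the fiber through $z$ is locally constant in $z\in Z$. By generic smoothness $W$ and $\phi|_Z$ are smooth. The flows also give local trivializations.

Our vector fields descend to $W$, so one which is tangent to $F$ at one point is tangent to $F$ everywhere. Hence $T_F$ is globally generated, and $F$ is the product of a flag variety and an abelian variety. A $T$-stable fiber has a finite nonempty set of $T$-fixed points, so $\chi(F)\neq0$ and there is no abelian factor.

Finally, a $B$-stable prime divisor of $W$ containing an orbit pulls back to such a divisor of $Z$. So $W$ is toroidal.
\end{proof}

Suppose that $F$ has Picard number one. Write $\cO(X_j)|_F=\cO(-a_j)$, so that $a_j\geq1$. The normal bundle $N$ of $F=\phi^{-1}(w)$ in $X$ fits in a sequence
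\begin{equation}\label{equ-normal}
0\to T_wW\otimes\cO_F\to N\to\bigoplus_{j=1}^c\cO(-a_j)\to0,
\end{equation}
which splits because $H^1(F,\cO(a))=0$ for $a\geq0$. From now on we take $w$ to be $B$-fixed, and let $P\supset B$ be its stabilizer.

\begin{Lem}\label{lem-radical}
Assume that $F$ has Picard number one and is not a projective space. Then the radical of $P$ acts trivially on $F$, and $F$ contains exactly one $B$-fixed point.
\end{Lem}
\begin{proof}
The variety $\phi^{-1}(Gw)=G\times_PF$ is an orbit closure. By (S2), the $P$-orbits in $F$ are the strata of a simple normal crossing divisor. Its components are ample.

Suppose that the radical acts nontrivially, and let $F'$ be a minimal orbit closure on which it does so. The radical acts trivially on complete orbits, so $F'$ is not a single orbit. Hence $F'$ carries a nonzero vector field vanishing on an irreducible ample divisor. By the theorem of Mori and Sumihiro \cite{MS}, $F'\cong\p^l$ for some $l$.

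Now $F'$ is a complete intersection of $f-l$ ample divisors in $F$. If $l\geq2$, the Lefschetz theorem and adjunction give $\iota\geq f+1$, which is excluded. If $l=1$, adjunction gives $\iota\geq f$. Then $F$ is a quadric and the $f-1\geq2$ divisors are smooth hyperplane sections. Their equations are non-isotropic $P$-eigenvectors, so they have the same character. Their ratios are nonconstant invariant functions, which is impossible. This proves the first claim.

So $P$ acts through a semisimple group. A closed orbit $O\subset F$ is not a point. Otherwise this group would act diagonally, hence trivially, on the tangent space at $O$, and so trivially on $F$. Therefore every boundary divisor of $F$, being ample, meets $O$ and contains it. Hence $O$ is the intersection of all of them and is unique.
\end{proof}

\begin{Lem}\label{lem-linear}
Assume that $F$ has Picard number one, and let $L$ be ample with $L|_F=\cO(1)$. In the embedding given by $L$, the scheme-theoretic intersection of $X$ with the linear span of $F$ is $F$.
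\end{Lem}
\begin{proof}
This is clear if $F$ is a projective space. Otherwise let $z$ be the $B$-fixed point of $F$. The set where the two schemes differ is closed and $B$-stable, so it is enough to compare them at $B$-fixed points. Such a point other than $z$ does not lie on $\phi^{-1}(Gw)$. By (S3) it is not in the span of $F$. Since $F$ is smooth, it remains to compare the tangent spaces at $z$.

Let $M$ be the derived group of the Levi subgroup of $P$ containing $T$, and let $\lambda$ be a generic dominant cocharacter of $M$. Let $U$ be the vector space spanned by $F$, and $\hat z\subset U$ the line corresponding to $z$, of weight $\mu$.

The highest $\lambda$-weight space of $U$ is spanned by limits of general points of $F$. These limits are fixed by $B\cap M$, so by Lemma \ref{lem-radical} they equal $z$. Hence every weight $\mu+\chi$ of $U/\hat z$ satisfies $\langle\chi,\lambda\rangle<0$.

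If the tangent spaces differ, their quotient is a nonzero $B$-submodule of $N_z$. Its weights are among the above $\chi$. Take a $B$-eigenvector in it, of weight $\chi$. By \eqref{equ-normal}, either it is a highest weight vector of the $M$-module $T_wW$, or $\chi$ agrees with some $a_j\mu$ on $T\cap M$. In both cases $\chi$ is dominant for $M$. So $\langle\chi,\lambda\rangle\geq0$, a contradiction.
\end{proof}

\begin{Lem}\label{lem-positive}
In Lemma \ref{lem-linear} assume also that $Z=X$. Then $\E=\phi_*L$ is globally generated, and its pull-back to any rational curve is a sum of line bundles of positive degree.
\end{Lem}
\begin{proof}
Over $\p^1$ the structure group of the bundle reduces to a torus, by Grothendieck's theorem. So $\E$ splits into weight subbundles, whose slope is an affine function of the weight. An extremal weight corresponds to a section of the $F$-bundle, and its slope is the degree of $L$ on that section. Hence all slopes are positive.

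If $F$ is a projective space, $\E$ is globally generated because $L$ is. Otherwise Lemma \ref{lem-radical} shows that on each closed orbit $Gw\subset W$ the bundle $\E$ is a sum of irreducible homogeneous bundles. They are positive on the Schubert curves, so they are globally generated by the Borel--Weil theorem. Their sections extend to $W$, by (S1) applied to $\phi^{-1}(Gw)$. Thus $\E$ is generated along all closed orbits, and therefore everywhere.
\end{proof}

\subsection{Varieties without adjoint sections}
We recall three facts about a smooth projective variety $X'$ of dimension $n\geq3$.
\begin{itemize}
\item[(M1)] Through each point $x$ of the locus of a $K$-negative extremal ray there is a rational curve $C$ in the ray with $-K\cdot C\leq n+1$. If $C$ has minimal degree among the rational curves of the ray through $x$, its deformations through $x$ sweep out a set of dimension at least $-K\cdot C-1$ \cite[II.5.14, IV.2.6]{Kol}.
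\item[(M2)] If $X'$ is Fano and all rational curves through a general point have $-K\cdot C\geq n+1$, then $X'\cong\p^n$ \cite{CMSB}.
\item[(M3)] If $A$ is ample and $K+(n-1)A$ is not nef, then $(X',A)$ is $(\p^n,\cO(1))$, $(Q^n,\cO(1))$ or a scroll over a curve \cite{Fuj}.
\end{itemize}

\begin{Th}\label{th-adjunction}
Let $n=2m+1\geq5$ and let $L$ be ample with $H^0(X,K_X+mL)=0$. Then one of the following holds.
\begin{itemize}
\item[(I)] There is an extremal contraction $X\to S$ which is a fiber bundle over a smooth toroidal variety. Its fiber $F$ is a flag variety of Picard number one, $L|_F=\cO(1)$, and $\dim S<\delta(F)$.
\item[(II)] $X=\p(\cO(d_1)\oplus\cdots\oplus\cO(d_k))$ over a flag variety of Picard number one, and $L=\xi$. Here $k\leq m+1$, all $d_i\geq1$, and $\max d_i\geq2$.
\item[(III)] There is a blow-up $\sigma:X\to X'$ of disjoint smooth $G$-stable subvarieties $W_i$ of dimension less than $m$ (possibly none), with exceptional divisors $E_i$, such that $L=\sigma^*L'-\sum E_i$. The pair $(X',L')$ is $(\p^n,\cO(2))$, $(Q^n,\cO(2))$, or a bundle over $\p^1$ with fiber $(\p^{n-1},\cO(2))$.
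\end{itemize}
\end{Th}
\begin{proof}
Call an extremal ray of $X$ \emph{long} if $K_X+mL$ is negative on it. We use the notation of Proposition \ref{prop-contraction}.

\emph{Step 1: long rays of fiber type.} The base is smooth and rational, hence simply connected. So $H^2(X)\to H^2(F)$ is surjective, and $F$ has Picard number one. If $L|_F=\cO(1)$ then $\iota\geq m+1$. This is the inequality $n-f<\delta(F)$, and we are in case (I). Otherwise $\iota\geq2m+1=n$. Then $F$ is $\p^n$, $Q^n$ or $\p^{n-1}$, and $L|_F=\cO(2)$. This is case (III) with $X'=X$.

\emph{Step 2: long birational rays.} We claim that either (II) holds, or $\phi$ is the blow-up of a smooth variety along $W$, with $\dim W<m$ and $L|_F=\cO(1)$.

By adjunction every curve in $F$ has $-K_F\cdot C\geq m+2$. If $F$ had two extremal contractions, their fibers would have dimension at least $m+1$ and would meet in finite sets. This is impossible since $f\leq2m$. So $F$ has Picard number one. For a line $\ell\subset F$ we have
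$$m\,L\cdot\ell<-K_X\cdot\ell=\iota-\sum a_j\leq f\leq2m.$$
Hence $L|_F=\cO(1)$, and the codimension $r=n-f$ of $F$ is at most $m$.

Let $\hat X$ be the blow-up of the $B$-stable fiber $F$, and let $E$ be the exceptional divisor. By Lemma \ref{lem-linear} the bundle $A=L-E$ is base point free. By \eqref{equ-normal} we have $E=\p(\G)$ with $A|_E$ tautological, where
$$\G=N^*(1)=\cO(1)^{\oplus(r-c)}\oplus\bigoplus_j\cO(1+a_j).$$
In particular $A|_E$ is ample.

Suppose first that $A$ is big. By the Kawamata--Viehweg vanishing theorem, the restriction
$$H^0(\hat X,K_{\hat X}+E+mA)\to H^0(E,K_E+mA)$$
is surjective. Its source is zero, because $K_{\hat X}+E+mA=K_X+mL-(m-r)E$. By \eqref{equ-push}, the target is the space of sections of a sum of line bundles on $F$. One of these has degree at least
$$-\iota+\Big(r+\sum a_j\Big)+2(m-r)=f-1-\iota+\sum a_j.$$
This number must be negative. Hence $\iota=f+1$, $c=1$ and $a_1=1$. So $Z$ is a divisor which is a $\p^f$-bundle over $W$, with normal bundle $\cO(-1)$ on the fibers. By the Fujiki--Nakano criterion $\phi$ is a smooth blow-up, and $\dim W=r-1<m$.

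Suppose now that $A$ is not big. Let $p:\hat X\to E'$ be the Stein factorization of its Kodaira map. The divisor $E$ is $p$-ample and finite over $E'$, so all fibers of $p$ are curves. The group $B$ acts with dense orbits on $\hat X$ and $E'$, and therefore on $E$.

Let $C$ be the fiber over a general point $t\in E'$. The stabilizer $B_t$ has a dense orbit on $C$, so $C\cong\p^1$. It acts transitively on the reduced set $E\cap C$, which lies outside the dense orbit. So $E\cap C$ has at most two points. If it had two, the image of $B_t$ in $\mathrm{PGL}_2$ would be the normalizer of a torus. This is impossible, since the commutator subgroup of $B_t$ is unipotent.

Thus $L\cdot C=E\cdot C=1$. It follows that $E\to E'$ is an isomorphism and that $p$ is a $\p^1$-bundle whose fibers are lines. The composition $\hat X\to E'\cong E\to F$ descends to a smooth retraction $X\to F$. Each fiber of this retraction is smooth and is a union of lines through one point, so it is a linear space. Hence $X=\p(\E)$ and $L=\xi$, with $0\to\G\to\E\to\cO(1)\to0$. This extension splits, and we are in case (II) with $k=r+1$. The claim is proved.

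\emph{Step 3: blowing down.} Assume that neither (I) nor (II) holds. Consider the blow-ups $\sigma:X\to X'$ of smooth projective varieties along disjoint smooth centers $W_i$ of dimension less than $m$, such that $L=\sigma^*L'-\sum E_i$ for some $L'$. Choose one with as many centers as possible. The action of $G$ descends, so $X'$ is spherical. Write $K'=K_{X'}$.

The divisor $(K_X+mL)-\sigma^*(K'+mL')$ is effective. So $K'+mL'$ has no sections, and by (S1) it is negative on some extremal ray $R'$.

Suppose that the locus of $R'$ meets no $W_i$. Its curves and the lines in the fibers of $\sigma$ span a simplicial face of the cone of curves of $X$. So $R'$ gives a long ray of $X$. If this ray were birational, Step 2 would contradict the maximality of $\sigma$. So it is of fiber type and $X'=X$, and Step 1 gives (III).

Suppose now that the locus of $R'$ contains a point $x\in W_i$. We first show that $L'$ is positive on $R'$. It is positive on curves not contained in a center. On a center $W_j$ of codimension $h\geq m+2$, the bundle $\G_j=N^*_{W_j}\otimes L'$ is ample, and
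$$(K'+mL')|_{W_j}=(K_{W_j}+\det\G_j)-(h-m)L'.$$
The first term is nef by the cone theorem, since $\det\G_j$ has degree at least $h>\dim W_j+1$ on rational curves. So $L'$ is positive on $R'$ in all cases, and $R'$ is $K'$-negative.

Let $C$ be a rational curve of minimal degree in $R'$ through $x$. By (M1), $m\,L'\cdot C<-K'\cdot C\leq2m+2$, so $L'\cdot C\leq2$. If $L'\cdot C=1$, its deformations through $x$ sweep out a set of dimension at least $m$. One of them is not contained in $W_i$, and its strict transform has $L$-degree at most $0$. This is absurd. So $L'\cdot C=2$, and $-K'\cdot C$ is $n+1$ or $n$.

In the first case the deformations of $C$ through $x$ cover $X'$. So $X'$ has Picard number one and $-K'\equiv(m+1)L'$. Rational curves of $L'$-degree one do not cover $X'$, since otherwise one would pass through $x$. By (M2), $(X',L')=(\p^n,\cO(2))$.

In the second case the bundle $K'+(m+1)L'$ has degree one on $C$. Adding a large multiple of a nef bundle supporting $R'$ gives an ample bundle $A'$. We may assume that $K'+(n-1)A'$ is negative on $R'$ and on no other extremal ray. By (M3), $X'$ is a quadric, or a projective bundle over a rational curve with $C$ a line in a fiber. This gives (III).
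\end{proof}

\section{Complete intersections in toroidal varieties}
Let $L_1,\ldots,L_k$, $k<n$, be ample line bundles on $X$, and let $Y$ be a smooth complete intersection of divisors in the $|L_i|$. The variety $\tilde X=\p(L_1\oplus\cdots\oplus L_k)$ is toroidal for $G\times(\C^*)^k$, and $\xi$ is ample on it. Let $\tilde Y\in|\xi|$ correspond to $Y$.

\begin{Cor}\label{cor-criterion}
Let $\dim Y=2m$. Suppose that $H^0(X,K_X+\sum n_iL_i)\neq0$ for some positive integers $n_i$ with sum $m+k-1$. Then for very general $Y$ the space $V(Y)$ has no nonzero Hodge class.
\end{Cor}
\begin{proof}
We have $\dim\tilde X=2(m+k-1)+1$, and $K_{\tilde X}+(m+k-1)\xi$ has a section by \eqref{equ-push}. By Lemma \ref{lem-very-ample} and Corollary \ref{cor-period}, either $V(\tilde Y)=0$ or $\tilde Y$ is not Tate. By \eqref{equ-cayley} the same holds for $Y$. Apply Proposition \ref{prop-NL}.
\end{proof}

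We can now prove the main theorem.

\begin{Th}\label{th-main}
If $Y$ is Tate, it has algebraic cohomology. If $Y$ is very general and not Tate, every Hodge class of middle degree on $Y$ is restricted from $X$. The Hodge conjecture holds for very general $Y$.
\end{Th}
\begin{proof}
By Proposition \ref{prop-NL} only the first statement needs a proof. By Lemma \ref{lem-standard}(a),(b) we may assume that $Y$ is a general member of an ample system $|L|$. We use induction on $n$.

We may assume that $V(Y)\neq0$, so $n=2m+1$ is odd. We may also assume that $m\geq2$. By Corollary \ref{cor-period}, Theorem \ref{th-adjunction} applies.

\emph{Case (III).} The image $Y'=\sigma(Y)$ is a member of $|L'|$ containing the $W_i$. The differential of its equation along $W_i$ is a general element of a space of sections generating $N^*_{W_i}\otimes L'$. This bundle has rank greater than $\dim W_i$, so the differential vanishes nowhere. Hence $Y'$ is smooth and $Y$ is its blow-up along the $W_i$. Now $Y'$ has algebraic cohomology by Lemma \ref{lem-standard}(c), and the $W_i$ do by (S1). So $Y$ has algebraic cohomology.

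\emph{Case (II).} By the Cayley trick it is enough to treat a complete intersection $Y_0$ of multidegree $(d_1,\ldots,d_k)$ in the base $F$. Its dimension is $f-k=2m_0$, where $m_0=m-k+1$. We may assume that $m_0\geq2$. Put $d=\max d_i$. By \eqref{equ-push}, the vanishing of $H^0(K_X+mL)$ says that $\sum d_i+(m_0-1)d<\iota$. Equivalently,
$$\sum(d_i-1)+(m_0-1)(d-2)+(f+1-\iota)\leq2.$$
Since $d\geq2$, this forces $d=2$, and $Y_0$ is a quadric or an intersection of two quadrics. Apply Lemma \ref{lem-standard}(c).

\emph{Case (I).} Put $b=\dim S$ and let $\E$ be the direct image of $L$. It is globally generated by Lemma \ref{lem-positive}. If $F=\p^f$ then $b\leq f+1=\operatorname{rank}\E$. A general section of $\E$ has finitely many zeros, and we conclude by the Cayley trick.

Otherwise $F$ is in the table of Section \ref{sec-flag} and $b<\delta(F)\leq f$. So we are in the setting of Section \ref{subsec-families}. If $\dim\Sigma\leq3$, take for $\Sigma'$ a smooth model of a finite cover of $\Sigma$ as in Proposition \ref{prop-duality}. It satisfies the Hodge conjecture, hence so does $Y$. This settles all cases with $b\leq3$. It also settles $F=\mathbb S_{10}$, where $\mathbb V=0$, $b\leq5$ and $F^\vee$ has codimension $5$.

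There remain the cases with $b\geq4$ and $F$ one of
$$Q^f,\qquad E_6/P_1\ (b\leq7),\qquad \mathbb S_{15}\ (b\leq4),\qquad E_7/P_7\ (b\leq8),\qquad F_4/P_4\ (b\leq6).$$
For the first four, $F^\vee$ is a hypersurface of degree $2$, $3$, $4$, $4$ respectively. It is smooth for the quadric, and in the other three cases its singular locus has codimension $10$, $7$, $11$ in $\check\p$ \cite{LM}. So $D=s^{-1}(F^\vee)$ is a smooth divisor in $S$. The line bundle $\cO(D)$ is a quotient of $\Sym^{\deg F^\vee}\E$. By Lemma \ref{lem-positive},
\begin{equation}\label{equ-degree}
D\cdot C\geq\deg F^\vee\quad\text{for every rational curve }C\subset S.
\end{equation}
In particular $D$ is ample.

Suppose that $f$ is even, so $F$ is a quadric or $E_6/P_1$. Then $\mathbb V=0$ by Lemma \ref{lem-sections}, and $\Sigma=D$. The smooth locus of $F^\vee$ is a single orbit, so $\mathbb W$ extends to a local system on $D$. It is constant, since $D$ is simply connected by the Lefschetz theorem. Hence a Tate twist of $H^*(D)$ is a summand of $H^*(Y)$, and $D$ is Tate. By induction $D$ has algebraic cohomology. We conclude by Proposition \ref{prop-duality}.

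Suppose that $f$ is odd, so that $b=2\nu$ with $\nu\geq2$. We construct a smooth finite cover $\psi:\Sigma'\to S$ of degree $d\in\{2,3\}$ which lies in the total space of an ample line bundle $\N$. Up to shift and twist, it will satisfy $\psi_*\Q=\Q\oplus\cP$.

If $F$ is $Q^f$, $\mathbb S_{15}$ or $E_7/P_7$, a general plane section of $F^\vee$ is smooth. By Zariski's theorem the fundamental group of $\check\p\setminus F^\vee$ is generated by a meridian. This meridian acts on the irreducible local system $\mathbb V$ by a reflection. So $\mathbb V$ has rank one and local monodromy $-1$. It defines a double cover $\Sigma'$ of $S$ branched along $D$, with $2\N=D$. By \eqref{equ-degree}, $\N\cdot C\geq2$ on all rational curves unless $F$ is a quadric.

If $F=F_4/P_4$, a hyperplane is a traceless element $x$ of the exceptional Jordan algebra. The corresponding section of $F$ is the base locus of the pencil $\langle1,x\rangle$ on $E_6/P_1$. For general $x$ this pencil has three singular members, given by $\det(t+x)=0$, and each has one node. The sheaf $\cP_{E_6/P_1}$ is constant of rank one on the smooth locus of the cubic, which is simply connected. Applying Section \ref{subsec-families} to the pencil shows that $\mathbb V$ is the reduced permutation system of the three roots $t$.

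The structure group of $\E$ is $F_4\times\C^*$, and we let $\N$ be the line bundle given by the second factor. It is ample by Lemma \ref{lem-positive}, since $\N^{2}$ is a quotient of $\Sym^2\E$. Let $\Sigma'\subset\N$ be defined by $\det(t+x)=0$. It is smooth by Bertini's theorem, because the $x$ for which some $t+x$ has rank at most one form a set of codimension $9>b$.

In all these cases $H^*(\Sigma')$ is the sum of $H^*(S)$ and a twist of $H^*(S,\cP)$. So $\Sigma'$ is Tate. It is a smooth member of $|d\xi|$ on $\p(\cO\oplus\N)$, which has dimension $2\nu+1$. The system $|\xi|$ is base point free and generically finite, and $d\geq2$. So $|d\xi|$ has a member with a node at a general point.

By Theorem \ref{th-period} and \eqref{equ-push}, the bundle $K_S+(d\nu-1)\N$ has no sections. By (S1) it is not nef, so there is a rational curve $C$ with
$$(d\nu-1)\,\N\cdot C<-K_S\cdot C\leq2\nu+1.$$
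Since $\nu\geq2$, this forces $d=2$ and $\N\cdot C=1$. So $F$ is a quadric and $K_S+(b-1)\N$ is not nef. By (M3), $(S,\N)$ is a projective space, a quadric or a scroll over $\p^1$. Its double cover $\Sigma'$ is then one of the three varieties in Lemma \ref{lem-standard}(c). Proposition \ref{prop-duality} completes the proof.
\end{proof}

\section{Examples}\label{sec-examples}
\subsection{Toric varieties}
Let $\Delta$ be a smooth lattice polytope of dimension $2m+1\geq5$, and suppose that $m\Delta$ has no interior lattice point. The fibers of extremal contractions of a smooth toric variety are projective spaces. So Theorem \ref{th-adjunction} says that $\Delta$ is one of the following:
\begin{itemize}
\item a Cayley polytope of at least $m+1$ polytopes with the same normal fan;
\item a Cayley polytope of dilates of a unimodular simplex;
\item twice a unimodular simplex, or a bundle of such over a segment, truncated at lattice distance one along disjoint faces of dimension less than $m$.
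\end{itemize}
In the last item the truncation is understood on support functions, since $L'$ is not claimed to be ample.

\subsection{Group embeddings}
Let $X$ be the wonderful compactification of a simple adjoint group of rank at least two. Its Picard group is the weight lattice, the nef bundles are the dominant weights, and $-K_X=2\rho+\sum\alpha_i$. This weight pairs to at most $3$ with each simple coroot. So the sum of $K_X$ and three ample bundles is nef.

If $\dim Y=2m$, then $2m+k\geq8$ gives $m+k-1\geq3$. Hence Corollary \ref{cor-criterion} always applies, and the Noether--Lefschetz theorem has no exceptions on these varieties.

\subsection{Flag varieties}
Let $Y$ be a general linear section of $E_6/P_1$ of even codimension $k\leq8$. The Cayley trick gives case (I) with $S=\p^{k-1}$, and $\Sigma$ is a smooth cubic hypersurface in $S$.

For $k=4$, Proposition \ref{prop-duality} shows that the twelvefold $Y$ has algebraic cohomology. Its non-ambient cycles come from the $27$ lines on a cubic surface. For $k=6$, the cohomology of $Y$ contains that of a cubic fourfold. So $Y$ is not Tate, although the criterion of Corollary \ref{cor-criterion} fails.

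In the same way, a smooth linear section of $E_7/P_7$ or $\mathbb S_{15}$ of codimension three has algebraic cohomology. Here the cycles come from a del Pezzo surface of degree two.

\begin{thebibliography}{99}
\bibitem[Beilinson-Bernstein-Deligne82]{BBD} Beilinson, A.; Bernstein, J.; Deligne, P. {\it Faisceaux pervers}. Ast\'erisque 100 (1982).

\bibitem[Belmans et al.25]{BGLLRX} Belmans, P.; Galkin, S.; Leung, N. C.; Li, C.; Reineke, M.; Xiong, R. {\it A-D-E diagrams, Hodge--Tate hyperplane sections and semisimple quantum cohomology}. arXiv:2509.01101.

\bibitem[Benedetti-Perrin22]{BP} Benedetti, V.; Perrin, N. {\it Cohomology of hyperplane sections of (co)adjoint varieties}. arXiv:2207.02089.

\bibitem[Bien-Brion96]{BB} Bien, F.; Brion, M. {\it Automorphisms and local rigidity of regular varieties}. Compositio Math. 104 (1996), 1--26.

\bibitem[Brion93]{Bri93} Brion, M. {\it Vari\'et\'es sph\'eriques et th\'eorie de Mori}. Duke Math. J. 72 (1993), 369--404.

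\bibitem[Bruzzo-Grassi20]{BG} Bruzzo, U.; Grassi, A. {\it On the Hodge conjecture for hypersurfaces in toric varieties}. Comm. Anal. Geom. 28 (2020), 1773--1786.

\bibitem[Brylinski86]{Bry} Brylinski, J.-L. {\it Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}. Ast\'erisque 140--141 (1986), 3--134.

\bibitem[Cho et al.02]{CMSB} Cho, K.; Miyaoka, Y.; Shepherd-Barron, N. {\it Characterizations of projective space and applications to complex symplectic manifolds}. Adv. Stud. Pure Math. 35 (2002), 1--88.

\bibitem[Colliot-Th\'el\`ene-Pirutka16]{CTP} Colliot-Th\'el\`ene, J.-L.; Pirutka, A. {\it Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable}. Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 371--397.

\bibitem[Corti-Hanamura00]{CH} Corti, A.; Hanamura, M. {\it Motivic decomposition and intersection Chow groups, I}. Duke Math. J. 103 (2000), 459--522.

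\bibitem[Deligne-Katz73]{SGA7} Deligne, P.; Katz, N. {\it Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}. Lecture Notes in Math. 340, Springer, 1973.

\bibitem[Dickenstein-Nill10]{DN} Dickenstein, A.; Nill, B. {\it A simple combinatorial criterion for projective toric manifolds with dual defect}. Math. Res. Lett. 17 (2010), 435--448.

\bibitem[Fujita87]{Fuj} Fujita, T. {\it On polarized manifolds whose adjoint bundles are not semipositive}. Adv. Stud. Pure Math. 10 (1987), 167--178.

\bibitem[Griffiths69]{Gri} Griffiths, P. {\it On the periods of certain rational integrals I, II}. Ann. of Math. 90 (1969), 460--541.

\bibitem[Jiang23]{Jiang} Jiang, Q. {\it On the Chow theory of projectivizations}. J. Inst. Math. Jussieu 22 (2023), 1465--1508.

\bibitem[Kaveh-Khovanskii16]{KKh} Kaveh, K.; Khovanskii, A. G. {\it Complete intersections in spherical varieties}. Selecta Math. (N.S.) 22 (2016), 2099--2141.

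\bibitem[Khovanskii78]{Kh} Khovanskii, A. G. {\it Newton polyhedra and the genus of complete intersections}. Funktsional. Anal. i Prilozhen. 12 (1978), no. 1, 51--61.

\bibitem[Knop94]{Knop} Knop, F. {\it A Harish-Chandra homomorphism for reductive group actions}. Ann. of Math. 140 (1994), 253--288.

\bibitem[Koll\'ar96]{Kol} Koll\'ar, J. {\it Rational curves on algebraic varieties}. Springer, 1996.

\bibitem[Kuznetsov07]{Kuz} Kuznetsov, A. {\it Homological projective duality}. Publ. Math. IH\'ES 105 (2007), 157--220.

\bibitem[Landsberg-Manivel01]{LM} Landsberg, J. M.; Manivel, L. {\it The projective geometry of Freudenthal's magic square}. J. Algebra 239 (2001), 477--512.

\bibitem[Mori-Sumihiro78]{MS} Mori, S.; Sumihiro, H. {\it On Hartshorne's conjecture}. J. Math. Kyoto Univ. 18 (1978), 523--533.

\bibitem[Pezzini07]{Pez} Pezzini, G. {\it Simple immersions of wonderful varieties}. Math. Z. 255 (2007), 793--812.

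\bibitem[Popov-Vinberg94]{PV} Popov, V. L.; Vinberg, E. B. {\it Invariant theory}. Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem[Saito88]{Sai} Saito, M. {\it Modules de Hodge polarisables}. Publ. RIMS 24 (1988), 849--995.

\bibitem[Sato-Kimura77]{SK} Sato, M.; Kimura, T. {\it A classification of irreducible prehomogeneous vector spaces and their relative invariants}. Nagoya Math. J. 65 (1977), 1--155.

\bibitem[Timashev11]{Tim} Timashev, D. {\it Homogeneous spaces and equivariant embeddings}. Encyclopaedia Math. Sci. 138, Springer, 2011.

\bibitem[Totaro14]{Tot} Totaro, B. {\it Chow groups, Chow cohomology, and linear varieties}. Forum Math. Sigma 2 (2014), e17.

\bibitem[Voisin03]{Voi03} Voisin, C. {\it Hodge theory and complex algebraic geometry II}. Cambridge Univ. Press, 2003.

\bibitem[Voisin15]{Voi15} Voisin, C. {\it Unirational threefolds with no universal codimension 2 cycle}. Invent. Math. 201 (2015), 207--237.
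\end{thebibliography}
\end{document}
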